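\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering for the cubic fractional KdV equation]{A short proof of modified scattering for the fractional Korteweg-de Vries equation with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saut and Wang on global existence and modified scattering for small solutions of the cubic fractional KdV equation with weak dispersion. The asymptotic equation for the profile is established only in a weak sense, where it follows from the linear asymptotics and H\"older's inequality. Interpolation then gives uniform convergence.
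\end{abstract}
\maketitle

\section{Introduction}

This note concerns real solutions of the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t u-|D|^{\alpha}\partial_x u=-u^2\partial_x u,\qquad u(0,x)=u_0(x),\qquad -1<\alpha<0,
\end{equation}
on the line, where $|D|^\alpha$ has symbol $|\xi|^\alpha$. The dispersion is too weak to prevent shocks for large data \cite{KSW}. Saut and Wang \cite{SW1} showed that small localized data nevertheless give global solutions, which behave like linear waves up to a logarithmic phase. Write
\[
f(t)=e^{-t|D|^\alpha\partial_x}u(t),\qquad
\|f\|_Z=\|(1+|\xi|)^{10}\widehat f\,\|_{L^\infty},\qquad
\|f\|_{H^{1,1}}=\|\jb{x}f\|_{H^1}.
\]
We prove their theorem in the following form.

\begin{theorem}\label{th:main}
Let $\alpha\in(-1,0)$, $N_0=100$ and $p_0\in(0,1/1000]$. There is $\bar\varepsilon=\bar\varepsilon(\alpha,p_0)>0$ such that, whenever $u_0$ is real and
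\begin{equation}\label{data}
\|u_0\|_{H^{N_0}}+\|u_0\|_{H^{1,1}}=\varepsilon_0\le\bar\varepsilon,
\end{equation}
problem \eqref{eq:main} has a unique global solution $u\in C(\R;H^{N_0}(\R))$, and
\begin{equation}\label{bounds}
t^{-p_0}\|u\|_{H^{N_0}}+t^{-p_0}\|f\|_{H^{1,1}}+\|f\|_Z\lesssim\varepsilon_0,\qquad t\ge1.
\end{equation}
Moreover, with
\begin{equation}\label{phase}
H(t,\xi)=\frac{\xi|\xi|^{1-\alpha}}{|\alpha|(\alpha+1)}\int_1^t|\widehat f(s,\xi)|^2\,\frac{\mathrm{d}s}{s},
\end{equation}
there is $w_\infty\in L^\infty(\R)$ such that
\begin{equation}\label{scatt}
\big\|e^{\ii H(t,\xi)}(1+|\xi|)^{10}\widehat f(t,\xi)-w_\infty(\xi)\big\|_{L^\infty_\xi}\lesssim\varepsilon_0\,t^{-1/30},\qquad t\ge1.
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{SW1} also assumes that $p_0\le-\alpha/100$ and that $\|u_0\|_Z$ is small, and it gives the slower rate $t^{-p_0}$. One constant in that statement must be corrected: the phase is printed in arXiv:2003.05910 as $-3H$. The phase \eqref{phase} is the one that Saut and Wang use in their sequel \cite[Theorem 1.1]{SW2}. We show in Section~\ref{s:remarks} that no other multiple of $H$ is possible when $u_0\ne0$.

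The proof is a bootstrap on the decay rate alone. Let $u$ be the local solution of Lemma~\ref{local}, with lifespan $T^*$. We suppose that, for some $T<T^*$ and $\varepsilon_1\in[\varepsilon_0,1]$,
\begin{equation}\label{boot}
\|u(t)\|_{W^{1,\infty}}\le\varepsilon_1\jb{t}^{-1/2},\qquad 0\le t\le T,
\end{equation}
and we show that, if $\varepsilon_1$ is small, it can be replaced by a constant multiple of $\varepsilon_0$.

In \cite{SW1,SW2}, which follow the method of Ionescu and Pusateri \cite{IP}, most of the work goes into the $Z$-norm. The cubic term is estimated at each fixed frequency $\xi$. This requires a dyadic decomposition of the three inputs, a case analysis of the resonance function, multilinear multiplier estimates, and integrations by parts in frequency and in time. All of these steps are avoided here by two observations.
\begin{enumerate}
\item The energy estimates already bound $e^{\ii H}\widehat f$ in $H^1_\xi$, up to a tiny power of $t$. It is therefore enough to prove convergence in $L^2_\xi$ with a polynomial rate. For this we may test the equation against the increment of $e^{\ii H}\widehat f$ itself.
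\item The tested nonlinearity is an integral $\int u^3v\diff x$ of four free waves. By H\"older's inequality, each wave can be replaced by its stationary phase approximation. The nonresonant terms then oscillate in $x$, and one integration by parts removes them.
\end{enumerate}
Thus a single linear lemma, which is needed for the decay in any case, also yields the asymptotic equation.

Several ingredients come from earlier work. The scheme of slowly growing weighted norms, a bounded Fourier transform and a phase correction is due to Hayashi and Naumkin \cite{HN1}; see also \cite{KP}. So is the practice of inserting linear asymptotics into the nonlinearity. The weighted estimate of Section~\ref{s:energy} is the scaling argument of \cite{SW1}, which goes back to \cite{HN2}. We carry it out with difference quotients, so that the finiteness of the weighted norm is proved at the same time. Testing the equation against approximate linear waves is the idea of the wave packet method of Ifrim and Tataru \cite{IT1,IT2}. Their general theorem assumes a smooth dispersion relation and a gauge invariant nonlinearity, and does not cover \eqref{eq:main}. Byars \cite{By} adapts the method to the modified Benjamin-Ono equation, using a normal form for the nonresonant terms. Our test functions are not localized. Pausader and Xie \cite{PX} upgrade $H^{-1}$ convergence to $L^2$ convergence by means of $H^1$ growth bounds for the Hartree equation in three dimensions, which is close in spirit to observation (1). Equation \eqref{eq:main} is also the subject of a report by Hayashi \cite{Ha}, whose proofs we have not seen. Apart from elementary analysis, we use only the classical facts stated in the Appendix.

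We close the introduction with some notation. The Fourier transform is $\widehat g(\xi)=\mathcal Fg(\xi)=(2\pi)^{-1/2}\int e^{-\ii x\xi}g(x)\diff x$, and $\jb{x}=(1+x^2)^{1/2}$. Implicit constants depend only on $\alpha$. We put
\[
\beta=\alpha+1,\qquad \kappa=|\alpha|\beta,\qquad L=|D|^\alpha\partial_x,\qquad \omega(\xi)=\xi|\xi|^\alpha .
\]
Then $e^{tL}$ has symbol $e^{\ii t\omega}$, and $|\omega''(\xi)|=\kappa|\xi|^{\alpha-1}$. Let $Y$ be the real vector space of functions $F\in H^1(\R)$ such that $F(-\xi)=\overline{F(\xi)}$ and
\[
\|F\|_Y=\|F'\|_{L^2}+\|\jb{\xi}^{30}F\|_{L^2}<\infty .
\]
Integrating $(|F|^2)'$ over the half-line that starts at $\xi$ and points away from the origin gives
\begin{equation}\label{interp}
\|\jb{\xi}^{m}F\|_{L^\infty}^2\le2\|\jb{\xi}^{2m}F\|_{L^2}\|F'\|_{L^2},\qquad m\ge0 .
\end{equation}
In particular,
\begin{equation}\label{Ysup}
\|\jb{\xi}^{15}F\|_{L^\infty}\lesssim\|F\|_Y .
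\end{equation}

\section{Decay estimates}\label{s:decay}

Fix $t\ge1$. For $F\in Y$, let $v_F=e^{tL}\mathcal F^{-1}F$ be the corresponding real free wave. The map $\xi\mapsto x=-t\omega'(\xi)$ is a diffeomorphism from $(0,\infty)$ onto $(-\infty,0)$, with $\mathrm{d}x=t|\omega''(\xi)|\diff\xi$. Define $V_F(x)=0$ for $x\ge0$, and
\begin{equation}\label{V}
V_F\big(-t\omega'(\xi)\big)=2\re\frac{e^{\ii\theta(\xi)}F(\xi)}{\sqrt{t|\omega''(\xi)|}},\qquad
\theta(\xi)=|\alpha|t\xi^\beta-\frac\pi4,\qquad \xi>0 .
\end{equation}
The change of variables and the bound $|\omega''|^{-1/2}\lesssim\jb{\xi}$ give
\begin{equation}\label{Vbounds}
\|V_F\|_{L^2}\lesssim\|F\|_{L^2},\qquad \|V_F\|_{L^\infty}\lesssim t^{-1/2}\|\jb{\xi}F\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{linear}
For $F\in Y$ and $t\ge1$,
\begin{equation}\label{lin}
\|v_F-V_F\|_{L^\infty}\lesssim t^{-7/10}\|F\|_Y .
\end{equation}
Consequently,
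\begin{equation}\label{decay}
\|v_F\|_{L^\infty}\lesssim t^{-1/2}\|\jb{\xi}F\|_{L^\infty}+t^{-7/10}\|F\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|F\|_Y=1$ and fix $x$. Then
\[
v_F(x)=\frac{2}{\sqrt{2\pi}}\re\int_0^\infty e^{\ii\phi(\xi)}F(\xi)\diff\xi,\qquad \phi(\xi)=x\xi+t\xi^\beta .
\]
The function $\phi'$ is decreasing. Let $\xi_0$ be its zero if $x<0$, and let $\xi_0=\infty$ if $x\ge0$. Set
\[
N=t^{1/30},\qquad \xi_*=\min(\xi_0,N),\qquad M=\kappa tN^{-2}=\kappa t^{14/15}.
\]
By Cauchy--Schwarz, the integral over $(N,\infty)$ is $O(N^{-29})=O(t^{-29/30})$. On $(0,N]$ we have
\begin{equation}\label{lower}
|\phi''(\xi)|\ge M,\qquad |\phi'(\xi)|\ge M|\xi-\xi_*| .
\end{equation}

{\bf Step 1: freezing the amplitude.} Write $F(\xi)=F(\xi_*)+\int_{\xi_*}^\xi F'(\eta)\diff\eta$. Fubini's theorem gives
\[
\int_0^Ne^{\ii\phi}F\diff\xi=F(\xi_*)\int_0^Ne^{\ii\phi}\diff\xi+\int_0^NK(\eta)F'(\eta)\diff\eta,
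\]
where $K(\eta)=-\int_0^\eta e^{\ii\phi}\diff\xi$ for $\eta<\xi_*$ and $K(\eta)=\int_\eta^Ne^{\ii\phi}\diff\xi$ for $\eta>\xi_*$. By \eqref{lower} and Lemma~\ref{osc}(a),
\[
|K(\eta)|\lesssim\min\big(M^{-1/2},\,M^{-1}|\eta-\xi_*|^{-1}\big).
\]
Hence $|\int_0^NKF'\diff\eta|\le\|K\|_{L^2}\lesssim M^{-3/4}\lesssim t^{-7/10}$.

{\bf Step 2: the remaining term.} Suppose first that $\xi_0\ge N/2$. By \eqref{Ysup}, \eqref{lower} and Lemma~\ref{osc}(a),
\[
\Big|F(\xi_*)\int_0^Ne^{\ii\phi}\diff\xi\Big|+|V_F(x)|\lesssim N^{-15}M^{-1/2}+t^{-1/2}N^{-14}\lesssim t^{-29/30},
\]
which proves \eqref{lin} at $x$.

Suppose now that $\xi_0<N/2$, so that $\xi_*=\xi_0$. We have $\phi(\xi_0\eta)=\mu q(\eta)$, where $\mu=t\xi_0^\beta$ and $q(\eta)=\eta^\beta-\beta\eta$. The only critical point of $q$ is $\eta=1$, with $q(1)=|\alpha|$ and $q''(1)=-\kappa$. Fix $\chi\in C_c^\infty(\frac12,\frac32)$ equal to $1$ on $[\frac34,\frac54]$. Outside this last interval, $q'$ is monotone and bounded away from zero. Apply Lemma~\ref{osc}(b) with amplitude $\chi$, and Lemma~\ref{osc}(a) with amplitude $1-\chi$. Uniformly in $\mu>0$ and $b\ge2$, we get
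\[
\int_0^be^{\ii\mu q(\eta)}\diff\eta=\sqrt{\frac{2\pi}{\kappa\mu}}\,e^{\ii|\alpha|\mu-\ii\pi/4}+O(\mu^{-1}).
\]
Taking $b=N/\xi_0$ and multiplying by $\xi_0F(\xi_0)$ gives
\[
F(\xi_0)\int_0^Ne^{\ii\phi}\diff\xi=\sqrt{2\pi}\,\frac{e^{\ii\theta(\xi_0)}F(\xi_0)}{\sqrt{t|\omega''(\xi_0)|}}+O\big(t^{-1}\xi_0^{|\alpha|}|F(\xi_0)|\big).
\]
The error is $O(t^{-1})$ by \eqref{Ysup}. This proves \eqref{lin}, and \eqref{decay} follows from \eqref{Vbounds}.
\end{proof}

\section{Estimates on $\|u\|_{H^{N_0}}$ and $\|f\|_{H^{1,1}}$}\label{s:energy}

In terms of the profile, \eqref{eq:main} reads
\begin{equation}\label{profile}
\partial_t\widehat f(t,\xi)=-\frac{\ii\xi}{3}\,e^{-\ii t\omega(\xi)}\,\widehat{u^3}(t,\xi).
\end{equation}
Since $u_0\in L^1$ and $u^3\in C([0,T];L^1)$, both $\widehat f$ and $\partial_t\widehat f$ are continuous in $(t,\xi)$.

\begin{theorem}\label{energy}
There is $C_0=C_0(\alpha)$ such that \eqref{data} and \eqref{boot} imply
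\[
\|u(t)\|_{H^{N_0}}+\|f(t)\|_{H^{1,1}}\lesssim\varepsilon_0\jb{t}^{C_0\varepsilon_1^2},\qquad 0\le t\le T .
\]
\end{theorem}

\begin{proof}
The bound on $\|u\|_{H^{N_0}}$ follows from \eqref{Hs}, \eqref{boot} and Gronwall's lemma. Conservation of the $L^2$ norm gives
\begin{equation}\label{cube}
\|u^3\|_{H^1}\lesssim\|u\|_{W^{1,\infty}}^2\|u\|_{L^2}\le\varepsilon_1^2\varepsilon_0\jb{t}^{-1}.
\end{equation}
It remains to estimate $\|xf\|_{H^1}=\|\jb{\xi}\partial_\xi\widehat f\|_{L^2}$.

For $\lambda\in[\frac12,1)$, put $u_\lambda(t,x)=\lambda u(\lambda^\beta t,\lambda x)$. This function satisfies \eqref{boot} and \eqref{cube} up to a constant, and
\[
(\partial_t-L)u_\lambda=-\tfrac13\lambda^{\alpha-2}\partial_x(u_\lambda^3).
\]
Define $W$ by Duhamel's formula as the solution of
\[
(\partial_t-L)W=\tfrac13\big(u^3-\lambda^{\alpha-2}u_\lambda^3\big),\qquad
W(0,x)=\int_x^{\lambda x}u_0(y)\diff y .
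\]
Since $W(0,x)=-\int_\lambda^1xu_0(\tau x)\diff\tau$, we have $\|W(0)\|_{H^1}\lesssim(1-\lambda)\varepsilon_0$. Also $\partial_xW(0)\in H^{N_0}$, so $W\in C([0,T];H^{N_0})\cap C^1([0,T];H^1)$. The functions $\partial_xW$ and $u_\lambda-u$ solve the same linear problem, and hence are equal. Therefore
\[
(\partial_t-L)W+a\,\partial_xW=\tfrac13(1-\lambda^{\alpha-2})u_\lambda^3,\qquad a=\tfrac13(u^2+uu_\lambda+u_\lambda^2).
\]
As $L$ is skew-adjoint,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|W\|_{H^1}^2=\int\partial_xa\,\big(W^2-(\partial_xW)^2\big)\diff x+\tfrac23(1-\lambda^{\alpha-2})(u_\lambda^3,W)_{H^1}.
\]
By \eqref{boot} and \eqref{cube}, the quantity $E=\|W\|_{H^1}^2+(1-\lambda)^2\varepsilon_0^2$ satisfies $E'\lesssim\varepsilon_1^2\jb{t}^{-1}E$. Thus
\begin{equation}\label{W}
\|W(t)\|_{H^1}\lesssim(1-\lambda)\,\varepsilon_0\jb{t}^{C_0\varepsilon_1^2}.
\end{equation}

By the homogeneity of $\omega$, the identity $\partial_xW=u_\lambda-u$ becomes
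\[
\ii\xi e^{-\ii t\omega(\xi)}\widehat W(t,\xi)=\widehat f(\lambda^\beta t,\xi/\lambda)-\widehat f(t,\xi).
\]
Divide by $(\lambda-1)\xi$ and let $\lambda\to1$. The right side tends to $\beta t\xi^{-1}\partial_t\widehat f-\partial_\xi\widehat f$ in the sense of distributions on $\R\setminus\{0\}$. So \eqref{W} gives
\[
\big\|\jb{\xi}\big(\partial_\xi\widehat f-\beta t\xi^{-1}\partial_t\widehat f\,\big)\big\|_{L^2(\R\setminus\{0\})}\lesssim\varepsilon_0\jb{t}^{C_0\varepsilon_1^2}.
\]
By \eqref{profile} and \eqref{cube}, $\|\jb{\xi}t\xi^{-1}\partial_t\widehat f\|_{L^2}=\frac t3\|u^3\|_{H^1}\lesssim\varepsilon_0$. This bounds $\jb{\xi}\partial_\xi\widehat f$ in $L^2(\R\setminus\{0\})$. Since $\widehat f$ is continuous at $\xi=0$, the same bound holds on $\R$.
\end{proof}

From now on we fix $\varepsilon_1\in(0,1]$ with $C_0\varepsilon_1^2\le p_0$, and we write $\delta=1/1000\ge p_0$. Theorem~\ref{energy} then implies
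\begin{equation}\label{fY}
\|\widehat f(t)\|_Y+\|\ii\xi\widehat f(t)\|_Y+\|\jb{\xi}^{100}\widehat f(t)\|_{L^2}\lesssim\varepsilon_0t^{\delta},\qquad 1\le t\le T .
\end{equation}

\section{Estimates on $\|f\|_Z$}\label{s:Z}

Let $g=e^{\ii H}\widehat f$. Since $H$ is real and odd in $\xi$, we have $|g|=|\widehat f|$ and $g(t,-\xi)=\overline{g(t,\xi)}$. By \eqref{phase} and \eqref{profile},
\begin{equation}\label{g}
\partial_tg=-\frac{\ii\xi}{3}\,e^{\ii H}\Big(e^{-\ii t\omega}\,\widehat{u^3}-\frac{3|\widehat f|^2\widehat f}{t|\omega''|}\Big).
\end{equation}

\begin{theorem}\label{cauchy}
Assume \eqref{data} and \eqref{boot}. For $1\le t_1\le t_2\le T$,
\begin{equation}\label{Cauchy}
\big\|\jb{\xi}^{10}\big(g(t_2)-g(t_1)\big)\big\|_{L^\infty}\lesssim\varepsilon_0^{7/5}\,t_1^{-1/30}.
\end{equation}
\end{theorem}

\subsection{The product of four free waves}

The next lemma says that the bracket in \eqref{g} is small when tested against elements of $Y$.

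\begin{lemma}\label{quartic}
For $F,G\in Y$ and $t\ge1$,
\[
\bigg|\int_\R v_F^3\,v_G\diff x-\frac3t\int_\R\frac{|F|^2F\,\overline G}{|\omega''|}\diff\xi\bigg|\lesssim t^{-6/5}\|F\|_Y^3\|G\|_Y .
\]
\end{lemma}

\begin{proof}
Let $\|F\|_Y=\|G\|_Y=1$. By \eqref{Vbounds} and \eqref{decay}, each of $v_F,v_G,V_F,V_G$ is $O(1)$ in $L^2$ and $O(t^{-1/2})$ in $L^\infty$. Replace the four factors of $v_F^3v_G$ by their approximations, one at a time. In each error term, put the difference and one other factor in $L^\infty$, and the remaining two factors in $L^2$. Lemma~\ref{linear} gives
\[
\int_\R v_F^3v_G\diff x=\int_\R V_F^3V_G\diff x+O\big(t^{-7/10}\,t^{-1/2}\big).
\]
Substituting $x=-t\omega'(\xi)$ and expanding \eqref{V}, we find
\[
\int_\R V_F^3V_G\diff x=\frac2t\re\int_0^\infty\Big(3|F|^2F\overline G+e^{2\ii\theta}P_2+e^{4\ii\theta}P_4\Big)\frac{\mathrm{d}\xi}{|\omega''|},
\]
where $P_2=F^3\overline G+3|F|^2FG$ and $P_4=F^3G$. By the symmetry of $F$ and $G$, the first term is the main term in the statement.

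In the other two terms we integrate by parts. Since $\theta'=\kappa t\xi^\alpha$, we have $(\theta'|\omega''|)^{-1}=\kappa^{-2}t^{-1}\xi^{1-2\alpha}$, with $1<1-2\alpha<3$. The boundary terms vanish, and for $j=2,4$ we obtain from \eqref{Ysup}
\begin{align*}
\bigg|\int_0^\infty e^{\ii j\theta}P_j\,\frac{\mathrm{d}\xi}{|\omega''|}\bigg|
&\lesssim\frac1t\int_0^\infty\big|\partial_\xi(\xi^{1-2\alpha}P_j)\big|\diff\xi\\
&\lesssim\frac1t\int_0^\infty\jb{\xi}^{-42}\big(1+|F'|+|G'|\big)\diff\xi\lesssim\frac1t .
\end{align*}
These terms therefore contribute $O(t^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{cauchy}}

By summing a geometric series, we may assume that $t_2\le2t_1$. Put $h=g(t_2)-g(t_1)$.

{\bf Step 1: slow growth in strong norms.} From \eqref{phase}, \eqref{Ysup} and \eqref{fY},
\[
\|\partial_\xi H(t)\|_{L^2}\lesssim\int_1^t\|\jb{\xi}^3\widehat f(s)\|_{L^\infty}\|\widehat f(s)\|_{H^1}\,\frac{\mathrm{d}s}{s}\lesssim t^{2\delta}.
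\]
Hence, for every $F\in Y$,
\begin{equation}\label{gauge}
\|e^{\pm\ii H(t)}F\|_Y\le\|F\|_Y+\|\partial_\xi H(t)\|_{L^2}\|F\|_{L^\infty}\lesssim t^{2\delta}\|F\|_Y .
\end{equation}
Together with \eqref{fY}, this gives
\begin{equation}\label{hstrong}
\|h\|_Y+\|\ii\xi h\|_Y+\|\jb{\xi}^{100}h\|_{L^2}\lesssim\varepsilon_0t_1^{3\delta}.
\end{equation}

{\bf Step 2: decay in $L^2$.} For $s\in[t_1,t_2]$, let $G(s)=\frac{\ii\xi}{3}e^{-\ii H(s)}h$. By \eqref{gauge} and \eqref{hstrong}, $G(s)\in Y$ and $\|G(s)\|_Y\lesssim\varepsilon_0t_1^{5\delta}$. At time $s$ we have $u=v_{\widehat f(s)}$. Using \eqref{g} and Plancherel's theorem,
\begin{align*}
\|h\|_{L^2}^2&=\int_{t_1}^{t_2}\!\!\int_\R\partial_sg\;\overline h\diff\xi\diff s\\
&=\int_{t_1}^{t_2}\bigg(\int_\R v_{\widehat f(s)}^3\,v_{G(s)}\diff x-\frac3s\int_\R\frac{|\widehat f|^2\widehat f\;\overline G}{|\omega''|}\diff\xi\bigg)\diff s .
\end{align*}
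Lemma~\ref{quartic} and \eqref{fY} now yield
\begin{equation}\label{hweak}
\|h\|_{L^2}^2\lesssim t_1\cdot t_1^{-6/5}\,(\varepsilon_0t_1^\delta)^3\,\varepsilon_0t_1^{5\delta}=\varepsilon_0^4\,t_1^{8\delta-1/5}.
\end{equation}

{\bf Step 3: interpolation.} H\"older's inequality gives $\|\jb{\xi}^{20}h\|_{L^2}\le\|h\|_{L^2}^{4/5}\|\jb{\xi}^{100}h\|_{L^2}^{1/5}$. By \eqref{interp}, \eqref{hstrong} and \eqref{hweak},
\[
\|\jb{\xi}^{10}h\|_{L^\infty}\lesssim\|h\|_{L^2}^{2/5}\,\|\jb{\xi}^{100}h\|_{L^2}^{1/10}\,\|h'\|_{L^2}^{1/2}\lesssim\varepsilon_0^{7/5}\,t_1^{17\delta/5-1/25}.
\]
Since $17\delta/5-1/25<-1/30$, this proves \eqref{Cauchy}. \qed

\subsection{Proof of Theorem \ref{th:main}}

Assume \eqref{boot}, and let $1\le t\le T$. We have $g(1)=\widehat f(1)$, and $\|f(1)\|_Z\lesssim\varepsilon_0$ by \eqref{Ysup} and \eqref{fY}. Theorem~\ref{cauchy} therefore gives
\begin{equation}\label{Z}
\|f(t)\|_Z\lesssim\varepsilon_0 .
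\end{equation}
Applying \eqref{decay} to $F=\widehat f(t)$ and to $F=\ii\xi\widehat f(t)$, we get
\[
\|u(t)\|_{W^{1,\infty}}\lesssim\varepsilon_0t^{-1/2}+\varepsilon_0t^{\delta-7/10}\lesssim\varepsilon_0t^{-1/2}.
\]
For $t\le1$ we use Theorem~\ref{energy} and the Sobolev embedding instead. So there is $C_*=C_*(\alpha)\ge1$ such that $\|u_0\|_{W^{1,\infty}}\le C_*\varepsilon_0$, and such that \eqref{boot} implies
\[
\|u(t)\|_{W^{1,\infty}}\le C_*\varepsilon_0\jb{t}^{-1/2},\qquad 0\le t\le T .
\]

Take $\bar\varepsilon=\varepsilon_1/(2C_*)$. Since $\|u(t)\|_{W^{1,\infty}}$ is continuous in $t$, \eqref{boot} then holds for every $T<T^*$. Theorem~\ref{energy} and Lemma~\ref{local} give $T^*=\infty$. Negative times are covered by the symmetry $u(t,x)\mapsto u(-t,-x)$, and uniqueness is part of Lemma~\ref{local}. The bound \eqref{bounds} follows from Theorem~\ref{energy} and \eqref{Z}. Finally, by \eqref{Cauchy}, $(1+|\xi|)^{10}g(t)$ converges uniformly to some $w_\infty\in L^\infty$, and letting $t_2\to\infty$ gives \eqref{scatt}. \qed

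\section{Concluding remarks}\label{s:remarks}

We first justify the correction to the phase mentioned in the introduction.

\begin{proposition}
Let $u$ be as in Theorem~\ref{th:main}, with $u_0\ne0$, and let $c\in\R\setminus\{1\}$. For all $\xi$ in a set of positive measure, $e^{\ii cH(t,\xi)}\widehat f(t,\xi)$ has no limit as $t\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{scatt} and conservation of the $L^2$ norm,
\[
\|(1+|\xi|)^{-10}w_\infty\|_{L^2}=\|u_0\|_{L^2}>0 .
\]
So $w_\infty\ne0$ on a set of positive measure. At any $\xi\ne0$ in this set, $g(t,\xi)$ has a nonzero limit. By \eqref{phase}, $H(t,\xi)$ is then continuous in $t$ and tends to $+\infty$ or $-\infty$. Hence $e^{\ii cH}\widehat f=e^{\ii(c-1)H}g$ does not converge.
\end{proof}

The value $c=-3$ printed in \cite{SW1} has two sources. The Fourier form of the equation used there omits the factor $\frac13$ in \eqref{profile}, and the stationary phase constant is written with $\alpha$ in place of $|\alpha|$.

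The sign of the nonlinearity played no role above. For the opposite sign, the same proof applies with $H$ replaced by $-H$. The homogeneity of $\omega$, on the other hand, was used in Lemma~\ref{linear} and is essential to the proof of Theorem~\ref{energy}. The argument therefore does not cover the modified Whitham equation as it stands.

\section{Appendix}

We state the classical results used above. The first is the local theory for quasilinear equations \cite{Ka}, together with the usual energy inequality.

\begin{lemma}\label{local}
For real $u_0\in H^{N_0}(\R)$, problem \eqref{eq:main} has a unique maximal solution $u\in C([0,T^*);H^{N_0})$. If $T^*<\infty$, then $\|u(t)\|_{H^{N_0}}$ is unbounded as $t\to T^*$. The $L^2$ norm is conserved, and
\begin{equation}\label{Hs}
\frac{\mathrm{d}}{\mathrm{d}t}\|u\|_{H^{N_0}}^2\lesssim\|u\|_{W^{1,\infty}}^2\|u\|_{H^{N_0}}^2 .
\end{equation}
\end{lemma}

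To obtain \eqref{Hs}, apply $\partial_x^k$ to \eqref{eq:main} for $k\le N_0$ and pair with $\partial_x^ku$, using a mollifier at the top order. The term with $L$ vanishes, and the transport term is
\[
\int u^2\,\partial_x^{k+1}u\,\partial_x^ku\diff x=-\int u\,\partial_xu\,(\partial_x^ku)^2\diff x .
\]
Moser's inequalities \cite[Proposition 2.1]{Ma} bound the remaining commutator:
\[
\|\partial_x^k(u^2\partial_xu)-u^2\partial_x^{k+1}u\|_{L^2}\lesssim\|u\|_{W^{1,\infty}}^2\|\partial_x^ku\|_{L^2}.
\]

The second result consists of van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} and the stationary phase formula \cite[Theorem 7.7.5]{Ho}.

\begin{lemma}\label{osc}
{\rm (a)} Let $\phi$ be real and smooth on a bounded open interval $I$, and suppose that $|\phi^{(k)}|\ge M>0$ on $I$. Assume either that $k=2$, or that $k=1$ and $\phi'$ is monotone. Then, with an absolute constant $C$,
\[
\Big|\int_Ie^{\ii\phi}\psi\diff\xi\Big|\le CM^{-1/k}\big(\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}\big),\qquad\psi\in C^1(\overline I).
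\]

{\rm (b)} Let $\chi\in C_c^\infty(\R)$, and let $q$ be real and smooth near the support of $\chi$. Suppose that $q$ has exactly one critical point $\eta_0$ there, with $q''(\eta_0)<0$ and $\chi(\eta_0)=1$. Then, for all $\mu>0$,
\[
\bigg|\int_\R e^{\ii\mu q}\chi\diff\eta-\sqrt{\frac{2\pi}{\mu|q''(\eta_0)|}}\,e^{\ii\mu q(\eta_0)-\ii\pi/4}\bigg|\le\frac{C(q,\chi)}{\mu}.
\]
\end{lemma}

Part (b) is usually stated for $\mu\ge1$. For $\mu<1$ it is trivial, since both terms on the left are $O(\mu^{-1/2})$.

\end{document}
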